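\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[left=1in, right=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\numberwithin{equation}{section}

\title[Universality of logarithmic blow-up for John's equation]
{Universality of logarithmic blow-up for John's wave equation, and its failure at a focus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We describe singularities of the nonlinear wave equation
\[
u_{tt}-\Delta u=(u_t)^2
\]
for smooth data of arbitrary size and sign. In one dimension we prove that the blow-up curve $t=T(x)$ of \emph{every} blow-up solution is $C^\infty$ and strictly spacelike, and that
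$u=-(1-(T')^2)\log(T-t)+\kappa(x)+o(1)$ with $\kappa$ smooth. The same holds for every radial solution in every dimension, outside the forward light cone of the singular point at the centre. The proof rests on the fact that any solution becomes monotone wherever it becomes large.

We then show that the centre is a true exception. In three dimensions, for each $\sigma\in(0,2)$, we construct a radial solution with smooth compactly supported data which blows up at a single point with the Type-II rate $\|u(t)\|_{L^\infty}\simeq (T_0-t)^{-\sigma}$.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the singularities of solutions to the Cauchy problem
\begin{equation}\label{eq:main}
u_{tt}-\Delta u=(u_t)^2,\qquad (u,u_t)|_{t=0}=(u_0,u_1)\in C^\infty(\R^n)\times C^\infty(\R^n).
\end{equation}
Equation \eqref{eq:main} is the standard example of a semilinear wave equation that violates the null condition. John \cite{John} proved that for $n=3$ every non-trivial solution with compactly supported data breaks down. His argument is by contradiction and does not describe the singularity. The obvious candidates are the ODE solution $-\log(T_0-t)$ and the planar solutions
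\begin{equation}\label{eq:planar}
u=-(1-c^2)\log\big(T_0-t+c(x_1-r_0)\big)+\kappa_0,\qquad |c|<1.
\end{equation}

Recent work has established that such logarithmic singularities are stable. Speck \cite{Speck} treated quasilinear variants of \eqref{eq:main} in which the coefficient of the Laplacian vanishes at the singularity, and pointed out that a sharp description of blow-up for \eqref{eq:main} itself was open. For $n=1$, Ghoul, Liu and Masmoudi \cite{GLM} found stable logarithmic profiles for the nonlinearity $(u_x)^2$. Gough \cite{Gough} and Liu and Raees \cite{LR} then proved stability of \eqref{eq:planar} in a backward light cone. Del Pino, Gough and Musso \cite{DGM} constructed stable radial solutions blowing up on a sphere for the nonlinearity $|\nabla_xu|^2$, by a method which they note also applies to \eqref{eq:main}. All of these results concern data close to a given profile. Whether logarithmic blow-up is generic is left as an open question in \cite{DGM}.

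A second line of work goes back to Caffarelli and Friedman \cite{CF1,CF2}, who proved $C^1$ regularity of the blow-up boundary for power nonlinearities using positivity and monotonicity. Sasaki \cite{Sasaki} adapted their method to $u_{tt}-u_{xx}=|u_t|^p$, and Bchatnia, Hamouda, Kaabi, Sasaki and Zaag \cite{BHKSZ} added a damping term. These are the closest earlier results to ours. They give a $C^1$ blow-up curve for data that are large, positive and have small derivatives compared with their size, so that the solution is monotone from the start. On the basis of numerical experiments, it is predicted in \cite{Sasaki} that the curve has singular points for smooth data that are not large.

For the power nonlinearity $|u|^{p-1}u$, a theory for arbitrary data is available. Merle and Zaag classified blow-up in one dimension \cite{MZ07,MZ08,MZ12}, and under radial symmetry outside the origin \cite{MZ11}. Their analysis depends on a Lyapunov functional in similarity variables. No such functional is known for \eqref{eq:main}.

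Here we give a theory for arbitrary data for \eqref{eq:main} in the same two settings. We find that logarithmic blow-up is the only mechanism there. We also show that other mechanisms do appear when waves focus at a point.

\subsection{Main results}
For $x\in\R^n$, let $T(x)$ be the supremum of the times $t_0$ such that \eqref{eq:main} has a smooth solution in the cone $\{(x',t):0\le t<t_0-|x'-x|\}$. By local existence and uniqueness in cones, the solution is defined and smooth in
\[
\Omega=\{(x,t):0\le t<T(x)\},
\]
and either $T\equiv\infty$, or $T$ is finite, positive and $1$-Lipschitz. In the second case we say that $u$ \emph{blows up}.

If $n=1$, we write $r=x$ and set $\mathcal R=\R$. If $n\ge2$ and the data are radial, then $T$ is a function of $r=|x|$, and $T(r)-r$ is non-increasing. We then set
\[
r_*=\sup\{r\ge0:T(r)=T(0)+r\}\in[0,\infty],\qquad \mathcal R=(r_*,\infty).
\]
Thus $\mathcal R$ parametrises the part of the blow-up surface that lies outside the forward light cone of the central singular point $(0,T(0))$.

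\begin{theorem}[Universality of logarithmic blow-up]\label{thm:universal}
Let $n=1$, or let $n\ge2$ and let the data be radial. Let $u$ be any solution of \eqref{eq:main} which blows up. Then
\[
T\in C^\infty(\mathcal R),\qquad |T'(r)|<1\quad\text{for all }r\in\mathcal R.
\]
Moreover, there is $\kappa\in C^\infty(\mathcal R)$ such that, with $\alpha=1-(T')^2$ and $d=T(r)-t$,
\begin{align}
u(r,t)&=-\alpha(r)\log d+\kappa(r)+\Oh(d|\log d|),\label{eq:asym1}\\
u_t(r,t)&=\frac{\alpha(r)}{d}+\Oh(|\log d|),\qquad
u_r(r,t)=-\frac{\alpha(r)T'(r)}{d}+\Oh(|\log d|)\label{eq:asym2}
\end{align}
as $d\downarrow0$, locally uniformly in $r\in\mathcal R$.
\end{theorem}

\begin{remark}[Convergence to the planar profiles]
Let $r_0\in\mathcal R$ and $T_0=T(r_0)$. By \eqref{eq:asym1}, in the backward light cone of $(r_0,T_0)$ the solution differs from \eqref{eq:planar}, with $x_1=r$, $c=T'(r_0)$ and $\kappa_0=\kappa(r_0)$, by $\Oh((T_0-t)|\log(T_0-t)|)$. The profiles shown to be locally stable in \cite{Gough,LR} therefore attract every solution at every such point.
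\end{remark}

\begin{remark}[No characteristic points]
For $n=1$ the theorem covers the entire blow-up curve. The curve has no corners and no null tangents, so the singular points predicted in \cite{Sasaki} do not occur for the quadratic nonlinearity. This differs from the case of $|u|^{p-1}u$, where corners exist \cite{MZ12}.
\end{remark}

\begin{remark}[The spatial-derivative nonlinearity]
The analogous statement for $u_{tt}-u_{xx}=(u_x)^2$ is false. The solution $\frac32x^2(T_0-t)^{-2}-3\log(T_0-t)$ from \cite{GLM} blows up at a power rate at every $x\neq0$.
\end{remark}

In particular, we obtain the exact rate at the first blow-up time.

\begin{corollary}[Blow-up rate]\label{cor:rate}
In Theorem~\ref{thm:universal}, suppose that the data are compactly supported, and let $T^\star=\min T$. If $n\geq2$, suppose that $T(0)>T^\star$. Then
\[
\lim_{t\uparrow T^\star}(T^\star-t)\|u_t(\cdot,t)\|_{L^\infty}=1,\qquad
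\lim_{t\uparrow T^\star}\frac{\|u(\cdot,t)\|_{L^\infty}}{|\log(T^\star-t)|}=1 .
\]
\end{corollary}

The restriction to $r>r_*$ cannot be removed. Indeed, direct differentiation shows that for $n=3$
\[
u=-2\log\big((T_0-t)^2+|x|^2\big)
\]
solves the equation away from the single point $(0,T_0)$, so that $T(r)=T_0+r$. This singularity is still logarithmic. Our second theorem shows that at the centre the rate itself can fail.

\begin{theorem}[Type-II blow-up at a point]\label{thm:typeII}
Let $n=3$ and $\sigma\in(0,2)$, and set $\beta=\frac{2\sigma}{2+\sigma}\in(0,1)$. There exist $T_0>0$ and radial data $u_0,u_1\in C_c^\infty(\R^3)$ such that the solution of \eqref{eq:main} is smooth on $(\R^3\times[0,T_0])\setminus\{(0,T_0)\}$ and
\begin{equation}\label{eq:IIrate}
\|u(\cdot,t)\|_{L^\infty}\simeq (T_0-t)^{-\sigma}\qquad\text{as }t\uparrow T_0 .
\end{equation}
For small $x\neq0$, its final state is
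\[
u(x,T_0)=\frac{|x|^{-\beta}}{\beta(1-\beta)},\qquad u_t(x,T_0)=|x|^{-1-\beta/2}.
\]
\end{theorem}

\begin{remark}[Type II and higher dimensions]
By \eqref{eq:IIrate}, the scale-invariant quantity $(T_0-t)\|u_t\|_{L^\infty}$ is unbounded. To our knowledge, these are the first smooth solutions of \eqref{eq:main} with this property. Adding dummy variables gives smooth solutions with the rates \eqref{eq:IIrate} in every dimension $n\geq3$.
\end{remark}

\begin{remark}[What remains open]
We do not classify the singularities at the centre, and we make no claim about the stability of the solutions in Theorem~\ref{thm:typeII}. We also do not treat general non-radial data for $n\geq2$. Theorem~\ref{thm:typeII} shows that, for $n\geq3$, any extension of Theorem~\ref{thm:universal} to such data must allow exceptional points or exceptional data.
\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec:mono} shows that every solution is monotone near a singular point, and derives the Type-I rate. Section~\ref{sec:reg} establishes the regularity of the blow-up curve and proves Theorem~\ref{thm:universal} and Corollary~\ref{cor:rate}. Section~\ref{sec:II} proves Theorem~\ref{thm:typeII} and is independent of the previous two.

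\subsection{Proof strategy and new difficulties}
The argument has three parts.
\begin{itemize}
\item The method of \cite{CF1,CF2,Sasaki} propagates monotonicity that is present in the data. General data have none, and we must show that the equation creates it. Let $p=u_t+u_r$ and $q=u_t-u_r$. We observe that $(p_t+p_r)/p^2$ solves a linear ODE along incoming characteristics. Its damping coefficient is bounded below, and its source dominates the growth of $\log p$. Hence $p$ increases in every future direction wherever it is large (Lemma~\ref{lem:mono}). We deduce that $p$ and $q$ blow up together. A comparison argument of Caffarelli--Friedman type then shows that the blow-up curve is spacelike.

\item The slopes of the level sets of $p$ and $q$ average each other along characteristics, and a Harnack-type iteration shows that they have a common limit. For higher regularity we use $u$ itself as the time variable, a partial hodograph transform as in free boundary problems \cite{KN}. The characteristic speeds then decay exponentially. We bound the derivatives of order $k$ with a loss that does not depend on $k$, and remove the loss by interpolation. This last device is familiar from work on spacelike singularities; see \cite{FRS,KL}.

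\item For Theorem~\ref{thm:typeII} we solve backwards from a singular final state. In reversed time $\tau$, the function $w=u_t$ solves $w_{\tau\tau}-\Delta w+2ww_\tau=0$, which is damped when $w>0$. For large $w$ this resembles the fast diffusion equation $(w^2)_\tau=\Delta w$, as in the diffusive limit of two-velocity models \cite{LT}. This suggests that the singularity is smoothed at once, although the proof does not use the approximation. The difficulties are to keep $w$ positive and to prevent the singularity from travelling along the light cone. We resolve both with two quantities built from the scaling vector field, whose convex functions are dissipated as in Haraux's estimates for damped waves \cite{Haraux}. The resulting damping is faster than any power, which gives $C^\infty$ regularity across the cone.
\end{itemize}

\subsection{Notation}
The letters $C$ and $c$ denote large and small positive constants which may change from line to line. We write $A\simeq B$ if $cB\le A\le CB$, and $x_+=\max\{x,0\}$. Constants in Sections~\ref{sec:mono}--\ref{sec:reg} may depend on the solution and on the singular point. Constants in Section~\ref{sec:II} may depend on $\beta$ and on the number of derivatives, but never on the regularisation parameter $\delta$. Apart from the standard local theory, we use only interior elliptic regularity and the Landau--Kolmogorov inequality \eqref{eq:LK}.

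\section{Monotonicity near a singular point}\label{sec:mono}
In this section and the next, $u$ is as in Theorem~\ref{thm:universal}, and we work in the $(r,t)$-plane.

\subsection{Local formulation}
Set
\[
p=u_t+u_r,\qquad q=u_t-u_r,\qquad w=u_t=\tfrac12(p+q).
\]
With $m(r)=\frac{n-1}{2r}$, understood as $0$ if $n=1$, the equation reads
\begin{equation}\label{eq:pq0}
(\partial_t-\partial_r)p=(\partial_t+\partial_r)q=w^2+m(r)(p-q).
\end{equation}
We call a point $z_0=(r_0,t_0)$ with $t_0=T(r_0)$ \emph{minimal} if its closed backward light cone contains no other point of the graph of $T$. If $n\geq2$, we also require $r_0>0$.

\begin{lemma}[Continuation criterion]\label{lem:cont}
If $z_0$ is minimal, then $|p|+|q|$ is unbounded near $z_0$ in the open backward cone of $z_0$.
\end{lemma}
\begin{proof}
Suppose that $|p|+|q|\le C$ there. For small $h$, the part of the closed cone with $t\le t_0-h$ is a compact subset of $\Omega$. The same is then true for the cone with vertex $(r_0,t_0+\epsilon)$, if $\epsilon\in(0,h)$ is small, and $|p|+|q|\le C+1$ on its section at time $t_0-h$. The existence time of smooth solutions to the semilinear system \eqref{eq:pq0} near $r_0$ depends only on the supremum of the data. For small $h$, the solution therefore extends to the whole of the larger cone. This contradicts $T(r_0)=t_0$.
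\end{proof}

Until Section~\ref{sec:proof1} we fix a minimal point $z_0$, and use the null coordinates
\[
\xi=\tfrac12(t-t_0+r-r_0),\qquad \eta=\tfrac12(t-t_0-r+r_0),\qquad
\partial_\xi=\partial_t+\partial_r,\qquad\partial_\eta=\partial_t-\partial_r.
\]
A \emph{box} is a small square $[-h,h']^2$ in these coordinates, with $0<h'\le h$, whose two \emph{past edges} $\{\xi=-h\}$ and $\{\eta=-h\}$ lie in $\Omega$. Since $z_0$ is minimal and $\Omega$ is open, there is a box for every small $h$. Fix one, and let $D$ be its intersection with $\Omega$. Because $T$ is $1$-Lipschitz,
\begin{equation}\label{eq:past}
(\xi,\eta)\in D\quad\Longrightarrow\quad[-h,\xi]\times[-h,\eta]\subset D.
\end{equation}
All derivatives of $u$ are bounded on the past edges, which are compact.

Since $p-q=2(p-w)=2(w-q)$, equation \eqref{eq:pq0} gives
\[
p_\eta\ge 2mp-m^2,\qquad q_\xi\ge-2mq-m^2 .
\]
So $p$ and $q$ are bounded below in $D$. We replace $u$ by $u+Kt$ for a large constant $K$, and keep the same notation. We then have, in $D$,
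\begin{equation}\label{eq:pq}
p,q\ge1,\qquad p_\eta=q_\xi=\cN:=w^2+m_1(r)p+m_2(r)q+m_0,
\end{equation}
where $m_1=m-K$, $m_2=-m-K$ and $m_0=K^2$. Note that $\cN=w^2+\Oh(w)$, and so $\cN\ge\frac12w^2-C$. We use only the smoothness of the $m_i$. Every argument therefore has a counterpart with $(p,\xi)$ and $(q,\eta)$ exchanged.

If $X$ is a constant vector field with bounded coefficients, then
\begin{equation}\label{eq:lin}
(Xp)_\eta=(Xq)_\xi=(w+m_1)Xp+(w+m_2)Xq+\Oh(w).
\end{equation}
We shall use the following comparison principle.

\begin{lemma}[Comparison]\label{lem:comp}
Let $A,B$ be $C^1$ functions on a closed rectangle $[\xi_1,\xi_2]\times[\eta_1,\eta_2]$ such that
\[
A_\eta\ge c_{11}A+c_{12}B,\qquad B_\xi\ge c_{21}A+c_{22}B,
\]
with continuous coefficients and $c_{12},c_{21}\ge0$. If $A\ge0$ on $\{\eta=\eta_1\}$ and $B\ge0$ on $\{\xi=\xi_1\}$, then $A,B\ge0$.
\end{lemma}
\begin{proof}
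Add $\epsilon e^{C(\xi+\eta)}$ to both functions. For large $C$, all the assumed inequalities become strict. Suppose that $\min\{A,B\}\le0$ somewhere, and take such a point with $\xi+\eta$ least. There $A,B\geq0$, and either $A=0\ge A_\eta$ or $B=0\ge B_\xi$. Both cases contradict the strict inequalities. Now let $\epsilon\to0$.
\end{proof}

\subsection{Large solutions are monotone}
The next lemma replaces all assumptions on the data.

\begin{lemma}[Emergence of monotonicity]\label{lem:mono}
There are $\epsilon>0$ and $K_1\geq1$ such that, in $D$,
\[
p\ge K_1\ \Longrightarrow\ p_\xi,\,p_\eta\ge\epsilon p^2,
\qquad\qquad
q\ge K_1\ \Longrightarrow\ q_\xi,\,q_\eta\ge\epsilon q^2 .
\]
\end{lemma}
\begin{proof}
It suffices to treat $p$. The bound for $p_\eta$ follows from $\cN\ge p^2/8-C$. Let $Y=p_\xi/p^2$. By \eqref{eq:pq} and \eqref{eq:lin} with $X=\partial_\xi$,
\begin{equation}\label{eq:Y}
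Y_\eta=-\Lambda Y+F,\qquad
\Lambda=\frac{2\cN}{p}-w-m_1=\frac wp\big(q+\Oh(1)\big),\qquad
F=\frac{w^3+\Oh(w^2)}{p^2}.
\end{equation}
Here we used the identity $2w-p=q$ and the bound $w/p\ge\frac12$. If $q$ is large, then $\Lambda\ge0$, and otherwise $w/p$ is bounded. Hence $\Lambda\ge-C$. With $E=w^3/p^2$, the inequalities $1\le p,q\le2w$ also give
\[
\Lambda\le CE,\qquad F\ge\tfrac12E-C,\qquad E\ge \tfrac18p,\qquad(\log p)_\eta\le CE .
\]
Where $Y\le0$, we have $Y_\eta\ge CY-C$. Integrating from the edge $\{\eta=-h\}$ gives $Y\ge-C_1$ in $D$.

It follows that $-\Lambda Y\ge-C$ where $Y\le0$, while $-\Lambda Y\ge-C\epsilon E$ where $0\le Y\le\epsilon$. For $\epsilon$ small, we thus have $Y_\eta\ge\frac14E-C$ wherever $Y\le\epsilon$. In particular, at such points,
\begin{equation}\label{eq:Ytwo}
Y_\eta\ge \tfrac1{32}p-C\qquad\text{and}\qquad Y_\eta\ge c(\log p)_\eta-C .
\end{equation}

Suppose now that $Y(\xi,\eta_1)<\epsilon$. Let $\eta_0\geq-h$ be the least number such that $Y(\xi,\cdot)<\epsilon$ on $(\eta_0,\eta_1]$. We claim that $p(\xi,\eta_0)\le C$. This is clear if $\eta_0=-h$. Otherwise $Y=\epsilon$ and $Y_\eta\le0$ at $(\xi,\eta_0)$, and the first inequality in \eqref{eq:Ytwo} proves the claim. Integrating the second inequality now gives
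\[
c\log\frac{p(\xi,\eta_1)}{p(\xi,\eta_0)}\le\epsilon+C_1+C .
\]
Thus $p(\xi,\eta_1)$ is bounded by a constant, and we take $K_1$ larger than this constant.
\end{proof}

\begin{lemma}[Simultaneous blow-up]\label{lem:both}
Both $p(z)$ and $q(z)$ tend to $+\infty$ as $z\to z_0$ in $D$.
\end{lemma}
\begin{proof}
Let $D^-=[-h,0)^2\subset D$, and suppose that $q$ is bounded on $D^-$. Then $F\le Cp$ there. Since $\Lambda\ge-C$ and $p\le p^2\le8p_\eta+C$, equation \eqref{eq:Y} gives
\[
Y\le C+C\int_{-h}^\eta p\,d\eta'\le Cp .
\]
Consequently
\[
(\log p)_\xi=Yp\le Cp^2\le C(q_\xi+C).
\]
Integrating in $\xi$ shows that $p$ is also bounded on $D^-$, which contradicts Lemma~\ref{lem:cont}. So $q$ is unbounded on $D^-$, and by symmetry so is $p$.

Given $M\ge K_1$, choose $z_1\in D^-$ with $p(z_1)\ge M$. Every $z\in D$ close to $z_0$ has both coordinates larger than those of $z_1$. By \eqref{eq:past}, it is reached from $z_1$ along two future-directed null segments in $D$. Lemma~\ref{lem:mono} gives $p(z)\ge M$. The same argument applies to $q$.
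\end{proof}

\subsection{The Type-I rate}
Recall that $d=T(r)-t$.

\begin{proposition}\label{prop:typeI}
There is $\vartheta\in(0,1)$ such that $T$ is $\vartheta$-Lipschitz near $r_0$ and, in the part of $\Omega$ near $z_0$,
\[
p\simeq q\simeq w\simeq d^{-1},\qquad p_t\simeq q_t\simeq d^{-2},\qquad
|p_r|\le\vartheta p_t,\qquad|q_r|\le\vartheta q_t .
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:both}, we may pass to a smaller box in which $p$ and $q$ exceed any prescribed constant. By Lemma~\ref{lem:mono}, we can thus arrange that, throughout $D$,
\[
w+m_i\simeq w\quad(i=1,2),\qquad\cN\simeq w^2,\qquad p_\xi,p_\eta>p,\qquad q_\xi,q_\eta>q .
\]
For $\theta\in(0,1)$, let $X=\partial_\xi-\theta\partial_\eta$, $A=Xp-p$ and $B=Xq-q$. From \eqref{eq:pq} and \eqref{eq:lin},
\[
A_\eta=B_\xi=(w+m_1)A+(w+m_2)B+w^2+\Oh(w).
\]
The error is uniform in $\theta$, so $w^2+\Oh(w)\ge0$ if the box was chosen small enough. By compactness, $A,B\ge0$ on the past edges when $\theta$ is small. Lemma~\ref{lem:comp} and \eqref{eq:past} give $A,B\ge0$ in $D$. Together with the symmetric statement, this yields
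\[
\theta p_\eta\le p_\xi\le\theta^{-1}p_\eta,\qquad\theta q_\xi\le q_\eta\le\theta^{-1}q_\xi .
\]
Since $p_\eta=q_\xi\simeq w^2$, all four derivatives are comparable to $w^2$. The bounds on $p_r$ and $q_r$ follow with $\vartheta=\frac{1-\theta}{1+\theta}$. We also obtain $|w_r|\le\vartheta w_t$ and $w_t\simeq w^2$.

Next let $r$ be close to $r_0$, and let $z=(r,T(r))$. The points of the graph of $T$ in the closed backward cone of $z$ form at most two null segments ending at $z$. These cannot meet the past edges, so they lie in the box. Their earliest point $z_1$ is minimal. By Lemma~\ref{lem:cont}, $w$ is unbounded in the open backward cone of $z_1$. Since $w$ increases in $\xi$ and $\eta$, it follows that $w(r,t)\to\infty$ as $t\uparrow T(r)$.

Integrating $-(1/w)_t\simeq1$ now gives $w\simeq d^{-1}$. Integrating $p_t\simeq q_t\simeq d^{-2}$ gives $p\simeq q\simeq d^{-1}$ for small $d$. Finally, the level sets $\{w=M\}$ are $\vartheta$-Lipschitz graphs over a fixed interval around $r_0$, and they converge to the graph of $T$ as $M\to\infty$.
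\end{proof}

\section{Regularity of the blow-up curve}\label{sec:reg}
\subsection{Convergence of the slopes}
We continue to work near $z_0$, and set
\[
\rho_1=\frac{p_r}{p_t},\qquad\rho_2=\frac{q_r}{q_t},\qquad|\rho_i|\le\vartheta .
\]
Applying \eqref{eq:lin} with $X=\partial_r$ and $X=\partial_t$, we find
\begin{equation}\label{eq:rho}
\partial_\eta\rho_1=\Lambda_1(\rho_2-\rho_1)+\Oh(1),\qquad
\partial_\xi\rho_2=\Lambda_2(\rho_1-\rho_2)+\Oh(1).
\end{equation}
Here $\Lambda_1=(w+m_2)q_t/p_t$ and $\Lambda_2=(w+m_1)p_t/q_t$. Both are comparable to $d^{-1}$ by Proposition~\ref{prop:typeI}.

\begin{lemma}[Decay of oscillation]\label{lem:osc}
There are $\gamma\in(0,1)$ and a continuous function $\rho(r)$, with $|\rho|\le\vartheta$, such that near $z_0$
\[
|\rho_1(r,t)-\rho(r)|+|\rho_2(r,t)-\rho(r)|\le Cd^\gamma .
\]
\end{lemma}
\begin{proof}
Take a point $z_1=(r_1,T(r_1))$ near $z_0$, and centre the null coordinates at $z_1$. All constants below are independent of $z_1$. Let
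\[
Q_h=[-h,\epsilon_0h]^2,\qquad H_h=\{(\xi,\eta)\in Q_h:\min\{\xi,\eta\}\le-h/4\},\qquad\epsilon_0=\tfrac{1-\vartheta}{16}.
\]
Since $T$ is $\vartheta$-Lipschitz, we have $d\ge-(\xi+\eta)-\vartheta|\xi-\eta|$. Hence $H_h\subset\Omega$ and $d\simeq h$ on $H_h$, for small $h$.

Let $\underline\rho$ and $\overline\rho$ be the infimum and supremum of the two functions $\rho_1,\rho_2$ over $Q_h\cap\Omega$, and let $\omega(h)=\overline\rho-\underline\rho$. The form of \eqref{eq:rho} is unchanged if both functions change sign. We may therefore assume that the mean of $\rho_1$ over $S=[-h,-h/2]^2$ is at least $(\underline\rho+\overline\rho)/2$. Let $f_i=\rho_i-\underline\rho\ge0$.

On $H_h$ we have $\Lambda_i\simeq h^{-1}$. Integrating \eqref{eq:rho} from the edges of $Q_h$ gives, at every point of $H_h$,
\begin{equation}\label{eq:harnack}
f_1(\xi,\eta)\ge\frac ch\int_{-h}^{\eta}f_2(\xi,\eta')\,d\eta'-Ch,\qquad
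f_2(\xi,\eta)\ge\frac ch\int_{-h}^{\xi}f_1(\xi',\eta)\,d\xi'-Ch .
\end{equation}
Insert the second inequality in the first. At points of $H_h$ with $\xi,\eta\ge-h/2$, this gives
\[
f_1\ge\frac{c}{h^2}\iint_Sf_1-Ch\ge c\,\omega(h)-Ch .
\]
Using the second inequality once more, we obtain $f_2\ge c\,\omega(h)-Ch$ at points of $H_h$ with $\xi,\eta\ge-h/4$.

Thus both $f_i$ are at least some number $\Theta=c\,\omega(h)-Ch$ on the past edges of $[-h/4,\epsilon_0h]^2$. We apply Lemma~\ref{lem:comp} to the functions $f_i-\Theta+C(\xi+\eta+h)$. It shows that $f_i\ge c\,\omega(h)-Ch$ in $[-h/4,\epsilon_0h]^2\cap\Omega$. This square contains $Q_{h/4}$, and so
\[
\omega(h/4)\le(1-c)\,\omega(h)+Ch .
\]
By iteration, $\omega(h)\le Ch^\gamma$ for some $\gamma\in(0,1)$. Hence $\rho_1$ and $\rho_2$ have a common limit $\rho(r_1)$ at $z_1$, and they differ from it by at most $C|z-z_1|^\gamma$. This proves the estimate and the continuity of $\rho$.
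\end{proof}

Set $\alpha=1-\rho^2\in(0,1]$. By \eqref{eq:pq}, we have $p_t=\cN/(1-\rho_1)$ and $q_t=\cN/(1+\rho_2)$. Hence $w_t=w^2(\alpha^{-1}+\Oh(d^\gamma))$. We integrate first this relation, then those for $p_t$ and $q_t$, and finally $u_t=w$. The result is
\begin{equation}\label{eq:first}
w=\frac\alpha d\big(1+\Oh(d^\gamma)\big),\qquad
\frac pw=1+\rho+\Oh(d^\gamma),\qquad\frac qw=1-\rho+\Oh(d^\gamma),\qquad
u=-\alpha\log d+\Oh(1).
\end{equation}
The level sets of $u$ converge to the graph of $T$, and their slopes $-u_r/u_t$ converge uniformly to $-\rho$. Therefore $T$ is $C^1$ near $r_0$, with
\begin{equation}\label{eq:Tprime}
T'=-\rho .
\end{equation}

\subsection{The solution as a time variable}
\begin{proposition}\label{prop:smooth}
For every $J\ge1$ there is a neighbourhood of $r_0$ on which $\rho\in C^J$, and on which \eqref{eq:asym1}--\eqref{eq:asym2} hold uniformly with some $\kappa\in C^J$.
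\end{proposition}
\begin{proof}
\emph{Step 1: the transformed system.} Since $u_t>0$ and $u\to\infty$ at the blow-up curve, we may use $s=u$ and $r$ as coordinates. They range over $[s_0,\infty)\times I$, where $s_0\geq1$ is large and $I$ is a small interval around $r_0$. Write $\partial=\partial_r-(u_r/u_t)\partial_t$ for the $r$-derivative at fixed $s$. Then $\partial_\eta=q\partial_s-\partial$ and $\partial_\xi=p\partial_s+\partial$. For $f=\log p$, $g=\log q$ and $\nu=f-g$, the system \eqref{eq:pq} becomes
\begin{equation}\label{eq:hodo}
f_s-e^{-g}\partial f=G,\qquad g_s+e^{-f}\partial g=G,\qquad
G=\cosh^2\frac\nu2+m_1e^{-g}+m_2e^{-f}+m_0e^{-f-g}.
\end{equation}
By \eqref{eq:first},
\[
e^{-f}\simeq e^{-g}\simeq d\simeq e^{-s/\alpha(r)},\qquad
\nu=\nu_\infty(r)+\Oh(d^\gamma),\qquad\nu_\infty:=\log\frac{1+\rho}{1-\rho}.
\]
Moreover, Lemma~\ref{lem:osc} and \eqref{eq:first} give
\[
\partial f=\frac{p_t}{p}\Big(\rho_1-\frac{u_r}{u_t}\Big)=\Oh(d^{\gamma-1}),
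\]
and likewise for $\partial g$. Shrink $I$ so that $\mu:=\inf_I\alpha^{-1}-(1-\gamma)\sup_I\alpha^{-1}>0$, and let $\mathcal E(s)=\sup_I(e^{-f}+e^{-g})$. Then
\begin{equation}\label{eq:small}
\mathcal E(s)\le Ce^{-s},\qquad\mathcal E(s)\Big(s+\sup_I(|\partial f|+|\partial g|)\Big)\le Ce^{-\mu s}.
\end{equation}

\emph{Step 2: top-order growth.} Fix $k\ge2$. For a small $\ell>0$ and a large $s_k$, both to be chosen, let
\[
I_s=\Big\{r:|r-r_0|\le\ell+\int_s^\infty\mathcal E\Big\}\subset I,\qquad
N_j(s)=s+\sup_{I_s}\big(|\partial^jf|+|\partial^jg|\big),\qquad s\ge s_k.
\]
The characteristic speeds in \eqref{eq:hodo} are at most $\mathcal E$. Backward characteristics starting in $I_s$ therefore stay in $I_{s'}$ for $s_k\le s'\le s$. We claim that
\begin{equation}\label{eq:top}
N_k(s)\le Ce^{2C_0s},\qquad C_0:=1+\sup|\sinh\nu| .
\end{equation}
From now on $C$ may depend on $k$ and $\ell$, but $C_0$ does not.

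On any interval of length at least $\ell$, the Landau--Kolmogorov inequality states that
\begin{equation}\label{eq:LK}
\|\phi^{(j)}\|_\infty\le C_k\|\phi\|_\infty^{1-j/k}\|\phi^{(k)}\|_\infty^{j/k}+C_k\ell^{-j}\|\phi\|_\infty,\qquad0\le j\le k,
\end{equation}
where $C_k$ depends only on $k$. Since $N_0\simeq s$, it gives $N_i\le CN_k$ for $i\le k$, and then
\begin{equation}\label{eq:interp}
N_j\le CN_i^{\frac{k-j}{k-i}}N_k^{\frac{j-i}{k-i}},\qquad0\le i\le j\le k,\quad i<k .
\end{equation}
Differentiating \eqref{eq:hodo}, we obtain
\[
(\partial_s-e^{-g}\partial)\partial^kf=\tfrac12\sinh\nu\;\partial^k\nu+R_1+R_2,
\]
and a similar equation for $\partial^kg$. Here $R_1$ contains the other terms from $\partial^k\cosh^2(\nu/2)$. The term $R_2$ contains the commutator and the derivatives of the last three terms of $G$.

Each term of $R_1$ is a bounded function of $\nu$ times a product of at least two derivatives of $\nu$, of total order $k$. Let $\omega$ be the supremum of $|\nu-\nu_\infty(r_0)|$ over $s\geq s_k$ and $r\in I_s$. It tends to $0$ as $\ell\to0$ and $s_k\to\infty$. Applying \eqref{eq:LK} to $\nu-\nu_\infty(r_0)$ gives
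\[
|R_1|\le C_k'\,\omega N_k+CN_k^{1-1/k},
\]
where $C_k'$ depends only on $k$ and $C_0$. We fix $\ell$ and $s_k$ so that $C_k'\omega\le\frac12$. Then $|R_1|\le N_k+C$.

Each term of $R_2$ is bounded by $C\mathcal E\prod_{i=1}^{l}N_{j_i}$, where $l\geq0$, $1\le j_i\le k$ and $\sum j_i\le k+1$. If $\sum j_i\le k$, then \eqref{eq:interp} with lower index $0$ bounds the product by $Cs^kN_k$. If $\sum j_i=k+1$, then $l\ge2$. In this case we use \eqref{eq:interp} with lower index $1$, followed by $N_1^k\le Cs^{k-1}N_k$:
\[
\prod_{i=1}^lN_{j_i}\le CN_1N_k\Big(\frac{N_1^k}{N_k}\Big)^{\frac{l-2}{k-1}}\le Cs^{k}N_1N_k .
\]
By \eqref{eq:small}, in both cases $|R_2|\le Cs^ke^{-\mu s}N_k$. Integration along characteristics now gives
\[
N_k(s)\le C+\int_{s_k}^s\Big[C+\big(2C_0+C\tilde s^{\,k}e^{-\mu\tilde s}\big)N_k(\tilde s)\Big]d\tilde s ,
\]
and \eqref{eq:top} follows from Gr\"onwall's inequality.

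\emph{Step 3: convergence.} Take $k\ge8C_0(J+1)$. By \eqref{eq:top} and \eqref{eq:interp}, we have $N_j\le Cse^{2C_0js/k}$ for $j\leq k$. Any product of the $N_j$, $j\geq1$, of total order at most $J+1$ is thus bounded by $Cs^{J+1}e^{s/4}$. Since $\mathcal E\le Ce^{-s}$, equation \eqref{eq:hodo} gives
\[
f_s=\cosh^2\frac\nu2+\Oh(e^{-s/2}),\qquad g_s=\cosh^2\frac\nu2+\Oh(e^{-s/2})\qquad\text{in }C^J([r_0-\ell,r_0+\ell]).
\]
Subtracting, we find that $\nu=\nu_\infty+\Oh(e^{-s/2})$ in $C^J$. Hence $\rho=\tanh(\nu_\infty/2)\in C^J$. As $\cosh^2(\nu_\infty/2)=1/\alpha$, the functions $f-s/\alpha$ and $g-s/\alpha$ converge in $C^J$ to limits $f_\infty$ and $g_\infty$.

In particular $|\partial f|+|\partial g|\le Cs$. Returning to \eqref{eq:hodo} at fixed $r$, we obtain first $\nu-\nu_\infty=\Oh(se^{-s/\alpha})$, and then
\[
f=\frac s\alpha+f_\infty+\Oh(se^{-s/\alpha}),\qquad g=\frac s\alpha+g_\infty+\Oh(se^{-s/\alpha}).
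\]
Let $W=\frac12(e^{f_\infty}+e^{g_\infty})\in C^J$. Since $dt=ds/w$ at fixed $r$,
\[
w=We^{s/\alpha}\big(1+\Oh(se^{-s/\alpha})\big),\qquad
d=\int_s^\infty\frac{ds'}{w}=\frac\alpha We^{-s/\alpha}\big(1+\Oh(se^{-s/\alpha})\big).
\]
Recall that $s=u$, that $se^{-s/\alpha}\simeq d|\log d|$, and that $u_r=w\tanh(\nu/2)$. Together with \eqref{eq:Tprime}, these identities give \eqref{eq:asym1}--\eqref{eq:asym2} with $\kappa=\alpha\log(\alpha/W)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal}}\label{sec:proof1}
Let $r_0\in\mathcal R$. We claim that $z_0=(r_0,T(r_0))$ is minimal. Since $T$ is positive and $1$-Lipschitz, the set
\[
\mathcal J=\{r:T(r)=T(r_0)-|r-r_0|\}
\]
is a compact interval containing $r_0$. It parametrises the points of the graph of $T$ in the closed backward cone of $z_0$. If $n\ge2$, then $0\notin\mathcal J$, because $r_0>r_*$. Let $r_1$ minimise $T$ over $\mathcal J$. Then $(r_1,T(r_1))$ is minimal, and by Proposition~\ref{prop:typeI} the Lipschitz constant of $T$ near $r_1$ is less than $1$. But $|T'|=1$ between $r_1$ and $r_0$. Hence $r_1=r_0$, which proves the claim.

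Proposition~\ref{prop:smooth} and \eqref{eq:Tprime} therefore apply at every point of $\mathcal R$, for every $J$. They give the theorem for $u+Kt$. As $Kt=KT(r)-Kd$, removing this term only changes $\kappa$ by $KT$. \qed

\subsection{Proof of Corollary~\ref{cor:rate}}
By finite speed of propagation, $T(x)\to\infty$ as $|x|\to\infty$. The set $\{T=T^\star\}$ is therefore compact, and by assumption it is contained in $\mathcal R$. Outside any neighbourhood of this set, $u$ and $u_t$ are bounded for $t\le T^\star$. Near the set, we have $\alpha\le1$ and $d\ge T^\star-t$, with equality in both on the set itself. The two limits now follow from \eqref{eq:asym1}--\eqref{eq:asym2}. \qed

\section{Type-II blow-up at the centre}\label{sec:II}
In this section $n=3$, and $\sigma,\beta$ are as in Theorem~\ref{thm:typeII}. The concentration scale will be $\lambda(\tau)=\tau^{1+\sigma/2}$. It satisfies
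\begin{equation}\label{eq:lambda}
\lambda(\tau)^{-\beta}=\tau^{-\sigma},\qquad\frac{\lambda(\tau)^{1-\beta}}{\tau}=\frac{\tau}{\lambda(\tau)}=\tau^{-\sigma/2}.
\end{equation}

\subsection{The backward problem}
In the reversed time $\tau=T_0-t$, the function $w=u_t$ satisfies
\begin{equation}\label{eq:w}
w_{\tau\tau}-\Delta w+2ww_\tau=0 .
\end{equation}
We solve \eqref{eq:w} with the smooth radial data
\begin{equation}\label{eq:wdata}
w|_{\tau=0}=(r^2+\delta^2)^{-\frac12-\frac\beta4},\qquad w_\tau|_{\tau=0}=0,
\end{equation}
and later let $\delta\to0$. Write $y=\tau+r+\delta$. We work in the truncated cone
\[
\mathcal K=\{0\le\tau\le y_*/4,\ y\le y_*\},
\]
where $y_*\in(0,1)$ is a small constant and $0<\delta\le y_*/2$. Let $D_\pm=\partial_\tau\pm\partial_r$, and define
\[
Z=rw,\qquad a=-D_-Z,\qquad b=D_+Z,\qquad R=Z^2+(y-2r)a,\qquad L=Z^2+yb .
\]

\begin{lemma}\label{lem:system}
Both $(f,g)=(a,b)$ and $(f,g)=(R,L)$ satisfy
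\begin{equation}\label{eq:markov}
D_+f=-w(f-g),\qquad D_-g=w(f-g),\qquad f=g\ \text{ at }r=0 .
\end{equation}
If $y_*$ is small enough, then
\begin{equation}\label{eq:RLdata}
cy^{-\beta/2}\le R,L\le Cy^{-\beta}\qquad\text{on }\mathcal K\cap\{\tau=0\}.
\end{equation}
\end{lemma}
\begin{proof}
Equation \eqref{eq:w} reads $D_+D_-Z=-2wZ_\tau=w(a-b)$, which gives \eqref{eq:markov} for $(a,b)$. Since $D_+(y-2r)=D_-y=0$,
\begin{align*}
D_+R&=2rwb-(y-2r)w(a-b)=-w(R-L),\\
D_-L&=-2rwa+yw(a-b)=w(R-L).
\end{align*}
At $r=0$ we have $a=b=w$, and so $R=L$.

At $\tau=0$ we have $R=Z^2+(\delta-r)Z_r$ and $L=Z^2+(\delta+r)Z_r$, where
\[
Z\simeq ry^{-1-\beta/2},\qquad Z_r=\big(\delta^2-\tfrac\beta2r^2\big)(r^2+\delta^2)^{-\frac32-\frac\beta4}.
\]
Thus $|(\delta\pm r)Z_r|\le Cy^{-\beta/2}$, and the upper bound follows. If $r\le\delta/2$, then $(\delta\pm r)Z_r\ge cy^{-\beta/2}$. If $r\ge\delta/2$, then $Z^2\ge cy^{-\beta}$, which dominates for small $y_*$.
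\end{proof}

In the next two subsections, we assume that $w$ is smooth and positive on $\mathcal K\cap\{\tau\le\tau_1\}$. We prove estimates there which are independent of $\delta$ and $\tau_1$.

For a point $z$, let $\Gamma_+(z)$ and $\Gamma_-(z)$ be the integral curves of $D_+$ and $D_-$ that end at $z$. The ray $\Gamma_+(z)$ starts on $\{r=0\}$ or on $\{\tau=0\}$, and $D_+y=2$. The ray $\Gamma_-(z)$ starts on $\{\tau=0\}$, and $y$ is constant along it.

\subsection{Pointwise bounds}
\begin{proposition}\label{prop:Z}
We have $L\ge0$, and
\begin{equation}\label{eq:Zbounds}
w\ge cy^{-1-\beta/4},\qquad Z\le\frac Cy\min\{r,\lambda(y)\}^{1-\beta}.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: dissipation.} Let $\Phi\ge0$ be convex. By \eqref{eq:markov} and $w>0$,
\[
\partial_\tau\big(\Phi(R)+\Phi(L)\big)+\partial_r\big(\Phi(R)-\Phi(L)\big)
=-w(R-L)\big(\Phi'(R)-\Phi'(L)\big)\le0 .
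\]
For non-smooth $\Phi$, the inequality follows by approximation. Let $z$ be a point at which $y=y_1$, and integrate over the region below $\Gamma_+(z)\cup\Gamma_-(z)$. There is no flux through $\{r=0\}$, and the flux through $\Gamma_-(z)$ is non-negative. Hence
\begin{equation}\label{eq:entropy}
\int_{\Gamma_+(z)}\Phi(L)\,dy\le\int_0^{y_1-\delta}\big(\Phi(R)+\Phi(L)\big)\big|_{\tau=0}\,dr .
\end{equation}
We use this with \eqref{eq:RLdata} in two ways. The choice $\Phi(x)=(cy_1^{-\beta/2}-x)_+$ makes the right-hand side vanish, so $L\ge cy^{-\beta/2}$ everywhere. The choice $\Phi(x)=(x-\ell^{-\beta})_+$ makes it at most $C\ell^{1-\beta}$. Thus, for any segment $\Gamma'$ of $\Gamma_+(z)$ along which $y$ increases by at most $\ell$,
\begin{equation}\label{eq:Lint}
\int_{\Gamma'}L\,dy\le C\ell^{1-\beta}.
\end{equation}
By the definition of $L$, the function $Z$ solves a Riccati equation along $\Gamma_+(z)$:
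\begin{equation}\label{eq:riccati}
2y\frac{dZ}{dy}=L-Z^2 .
\end{equation}

\emph{Step 2: the lower bound.} Let $\zeta=c'y_1^{-\beta/4}\,r/y$, with $c'\in(0,1)$ small. Along $\Gamma_+(z)$ we have $2y\frac{d}{dy}(r/y)=1-2r/y$ and $y\le y_1\le1$. Hence
\[
2y\frac{d\zeta}{dy}+\zeta^2\le2c'y_1^{-\beta/2}\le L .
\]
At the starting point of the ray, either $Z=\zeta=0$, or $Z\ge cry^{-1-\beta/2}\ge\zeta$. By ODE comparison, $Z\ge\zeta$ at $z$. This is the first bound in \eqref{eq:Zbounds}.

\emph{Step 3: the upper bound.} Let $\lambda=\lambda(y_1)\le y_1$, and let $\Gamma'$ be the part of $\Gamma_+(z)$ on which $y\ge y_1-\lambda/2$. There $y\simeq y_1$. Write $Z=V+\mathcal I$ on $\Gamma'$, where $\mathcal I\geq0$ is the primitive of $L/(2y)$ that vanishes at the start of $\Gamma'$. By \eqref{eq:Lint} and \eqref{eq:riccati},
\[
\mathcal I\le\frac{C\lambda^{1-\beta}}{y_1},\qquad\frac{dV}{dy}=-\frac{Z^2}{2y}\le-\frac{V_+^2}{2y_1}.
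\]
If $y$ increases by $\lambda/2$ along $\Gamma'$, the second inequality gives $V(z)\le4y_1/\lambda$, whatever the starting value. Otherwise $\Gamma'$ is the whole ray, and $V(z)$ is at most the starting value of $Z$. This is at most $Cy_1^{-\beta/2}\le Cy_1^{-\sigma/2}$. In both cases \eqref{eq:lambda} gives $Z(z)\le C\lambda^{1-\beta}/y_1$.

It remains to consider points $z$ with $r\le\lambda/4$. Then $y$ increases by at most $2r$ along the whole ray. The starting value of $Z$ is at most $Cry_1^{-1-\beta/2}\le Cr^{1-\beta}/y_1$. Hence \eqref{eq:Lint} and \eqref{eq:riccati} give $Z(z)\le Cr^{1-\beta}/y_1$.
\end{proof}

\subsection{Higher derivatives}
We call a function \emph{tame} if it is bounded by $Cy^{-N}$, for some $C$ and $N$ independent of $\delta$ and $\tau_1$. Write $w_k=\partial_\tau^kw$, and define $Z_k$, $a_k$, $b_k$ in the same way. All these functions are tame on $\{\tau=0\}$. Indeed, all Cartesian derivatives of the data \eqref{eq:wdata} are tame, and \eqref{eq:w} determines the $\tau$-derivatives from them.

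\begin{proposition}\label{prop:tame}
For every $k\ge0$, the functions $w_k$, $a_k$ and $b_k$ are tame.
\end{proposition}
\begin{proof}
Let $B_k(y_1)$ be the supremum of $|b_k|$ over the points with $y_1/2\le y\le y_1$. We begin with three observations.

\smallskip
(i) \emph{If $Z_k$ is tame, then $|w_k|\le Cy^{-N}+B_k(y)$ for some $N$.} For $r\ge y/4$, this follows from $w_k=Z_k/r$. For $r\le y/4$, integrate $D_+(rw_k)=b_k$ along $\Gamma_+$. This ray has $r$-length at most $r$, and $y$ changes along it by at most a factor of two.

\smallskip
(ii) \emph{If $|b_k|\le Cy^{-N}(1+B_k(y)^{1-\theta})$ for some $\theta\in(0,1)$, then $b_k$ is tame.} The quantity $\mathcal B=\sup y^{N/\theta}|b_k|$ is finite by compactness. It satisfies $\mathcal B\le C(1+\mathcal B^{1-\theta})$, and so $\mathcal B\le C$.

\smallskip
(iii) \emph{If $b_k$ and $D_+a_k+wa_k$ are tame, then $a_k$ is tame.} By \eqref{eq:Zbounds}, for every $N$ we have $w\ge2N/y-C_N$. On a segment of $\Gamma_+$ running from $y=y'$ to $y=y_1$, it follows that
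\[
\exp\Big(-\int w\,d\tau\Big)\le C_N\Big(\frac{y'}{y_1}\Big)^N .
\]
The function $a_k$ is tame at the start of $\Gamma_+$, because $a_k=b_k$ at $r=0$. The claim follows from Duhamel's formula, with $N$ large.

\smallskip
We now argue by induction, using the identity $D_-w=(w-a)/r$.

\emph{The case $k=0$.} By \eqref{eq:Zbounds}, $Z$ is tame and $w\le Cr^{-\beta}/y$. The function $M_0=b+\frac12wZ$ satisfies
\[
D_-M_0=-wM_0+\tfrac12w^2(1+Z).
\]
Choose $\theta\in(0,1)$ with $\beta(1+\theta)<1$. By (i),
\[
w^2\le\big(Cr^{-\beta}/y\big)^{1+\theta}\big(Cy^{-N}+B_0(y)\big)^{1-\theta}.
\]
The right-hand side is integrable in $r$ along $\Gamma_-$, where $y$ is constant. Since $w>0$, we obtain
\[
b\le M_0\le Cy^{-N'}\big(1+B_0(y)^{1-\theta}\big)
\]
for some $N'$. Also $b\ge-Z^2/y$, because $L\ge0$. So $b$ is tame by (ii), and then $w$ is tame by (i). As $D_+a+wa=wb$, (iii) shows that $a$ is tame.

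\emph{The inductive step.} Let $k\ge1$, and assume the result for all lower orders. Then $Z_k=\frac12(b_{k-1}-a_{k-1})$ is tame. Differentiating \eqref{eq:markov} gives
\begin{equation}\label{eq:higher}
D_-b_k=-D_+a_k=w(a_k-b_k)+w_k(a-b)+\text{tame}.
\end{equation}
On the other hand, $D_-(wZ_k)=-wa_k+w_k(w-a)$. The unknown $a_k$ thus drops out of the equation for $M_k=b_k+wZ_k$:
\[
D_-M_k=-wM_k+w_k(w-b)+\text{tame}.
\]
By (i),
\[
|w_k|\le\big(|Z_k|/r\big)^{1/2}\big(Cy^{-N}+B_k(y)\big)^{1/2}.
\]
Integrating along $\Gamma_-$, and using that $wZ_k$ is tame, we find $|b_k|\le Cy^{-N'}(1+B_k(y)^{1/2})$. So $b_k$ is tame by (ii), and $w_k$ is tame by (i). Finally, $a_k$ is tame by \eqref{eq:higher} and (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:typeII}}
\emph{Passage to the limit.} For fixed $\delta$, the local solution of \eqref{eq:w}--\eqref{eq:wdata} in $\mathcal K$ is positive for a short time. As long as it is smooth and positive, Propositions~\ref{prop:Z} and~\ref{prop:tame} bound $w$ away from zero, and bound $w$ and $w_\tau$ by a negative power of $\delta$. By the usual continuation criterion, it is therefore smooth and positive in all of $\mathcal K$.

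Let $\tau_*=y_*/8$ and
\[
\mathcal K_0=\{0\le\tau\le\tau_*,\ |x|<2\tau_*\}\setminus\{(x,\tau)=(0,0)\}.
\]
By Proposition~\ref{prop:tame}, each $w_k$ is bounded on compact subsets of $\mathcal K_0$, uniformly in $\delta$. We have $\Delta w_k=w_{k+2}+\partial_\tau^{k+1}(w^2)$ for all $k$. Interior elliptic regularity on each time slice, applied repeatedly, gives uniform local bounds for all derivatives of $w$.

Along a sequence $\delta\to0$, we thus obtain a positive radial solution $w\in C^\infty(\mathcal K_0)$ of \eqref{eq:w}, with data $(r^{-1-\beta/2},0)$. By \eqref{eq:Zbounds} and \eqref{eq:lambda}, $Z=rw$ satisfies
\begin{equation}\label{eq:Zlimit}
0\le Z\le C\min\big\{\tau^{-\sigma/2},\ r^{1-\beta}\tau^{-1}\big\}.
\end{equation}

\emph{Recovering the solution.} For $r>0$, define
\[
U(r,\tau)=c_\beta r^{-\beta}-\int_0^\tau w(r,\tau')\,d\tau',\qquad c_\beta=\frac1{\beta(1-\beta)} .
\]
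The function $U_{\tau\tau}-\Delta U-(U_\tau)^2$ is independent of $\tau$, by \eqref{eq:w}. It vanishes at $\tau=0$, because $-\Delta(c_\beta r^{-\beta})=r^{-2-\beta}$. So $U$ solves the equation for $r>0$.

For fixed $\tau>0$, the function $\Delta U=-w_\tau-w^2$ is smooth across $x=0$. Since $U$ is radial, it is a smooth function plus a multiple of $1/r$. As $\sigma<2$, the bound \eqref{eq:Zlimit} and dominated convergence give $rU\to0$ as $r\to0$. The multiple is therefore zero. Because $U_\tau=-w$, we conclude that $U\in C^\infty(\mathcal K_0)$.

Next multiply the data of $U$ at $\tau=0$ by a radial cut-off $\chi\in C_c^\infty(\R^3)$ which equals $1$ for $r\le2\tau_*$. These data are smooth for $r\ge\tau_*/2$. For some $T_0\le\tau_*/2$, they generate a smooth solution in $\{r\ge\tau_*/2+\tau,\ 0\le\tau\le T_0\}$, with compact support. By uniqueness in cones, it agrees with $U$ at the points of this region where $r<2\tau_*-\tau$. We use it to extend $U$ from $\{r<2\tau_*-\tau\}$ to all $r$.

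Then $u(x,t)=U(|x|,T_0-t)$ solves \eqref{eq:main} with radial $C_c^\infty$ data. It is smooth except at $(0,T_0)$, and it has the stated final state.

\emph{The rate.} Let $\tau$ be small, and write $\lambda=\lambda(\tau)$. Away from the origin $U$ is bounded. Near the origin it decreases in $\tau$, and so it is bounded below. By \eqref{eq:Zlimit} and \eqref{eq:lambda},
\[
c_\beta r^{1-\beta}-C\lambda^{1-\beta}\le rU(r,\tau)\le c_\beta r^{1-\beta}\qquad\text{for }r\le\tau_* .
\]
Taking $r$ to be a large fixed multiple of $\lambda$ shows that $\sup U(\cdot,\tau)\ge c\lambda^{-\beta}$. We also see that $U\le C\lambda^{-\beta}$ for $r\ge\lambda$.

For $r\le\lambda$, consider the average
\[
\psi(r)=\frac2\tau\int_{\tau/2}^\tau rU(r,\tau')\,d\tau' .
\]
Since $-(rU)_{rr}=Z_\tau+Z^2/r$, the bounds \eqref{eq:Zlimit} give
\[
-\psi''\le C\tau^{-1-\sigma/2}+Cr^{1-2\beta}\tau^{-2}.
\]
By \eqref{eq:lambda}, it follows that $\int_0^\lambda(-\psi'')_+\,dr\le C\lambda^{-\beta}$. We also have $\psi(0)=0$ and $\psi(\lambda)\le c_\beta\lambda^{1-\beta}$. The Dirichlet Green's function $G(r,r')$ of $-\partial_r^2$ on $[0,\lambda]$ satisfies $0\le G\le r$. Hence $\psi(r)\le Cr\lambda^{-\beta}$. As $U$ decreases in $\tau$, we obtain
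\[
U(r,\tau)\le\frac{\psi(r)}{r}\le C\lambda^{-\beta}.
\]
Thus $\|U(\cdot,\tau)\|_{L^\infty}\simeq\lambda^{-\beta}=\tau^{-\sigma}$, which is \eqref{eq:IIrate}. \qed

\end{document}
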